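\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ev}[1]{{\langle #1 \rangle}}
\newcommand{\sem}[1]{{\llbracket #1 \rrbracket}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Elem}{\mathsf{Elem}}
\newcommand{\Term}{\mathsf{Term}}
\newcommand{\Norm}{\mathsf{Norm}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\reify}{\mathsf{reify}}
\newcommand{\dn}{{\downarrow}}
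\newcommand{\up}{{\uparrow}}
\newcommand{\vnf}{\vdash_{\mathsf{nf}}}
\newcommand{\vne}{\vdash_{\mathsf{ne}}}
\newcommand{\Mnf}{M_{\mathsf{nf}}}
\newcommand{\rn}[1]{\textup{(#1)}}

\begin{document}

\title[Normalization without glueing]{Normalization without glueing for a proof-irrelevant type of propositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give an elementary proof of Coquand's normalization theorem for type theory with cumulative universes and an impredicative universe of proof-irrelevant propositions. It uses no presheaves, no glueing and no reducibility predicate. A model in ordinary sets shows that normal forms are unique, and attaches an ordinal to each type. Hereditary substitution, by induction on this ordinal, shows that normal forms exist.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns dependent type theory with products, $\eta$-conversion and cumulative universes $\UU_0,\UU_1,\dots$, where $\UU_0$ is impredicative and its types are proof-irrelevant. Coquand \cite{Coq23} proved that the quotient map $\Term(\Gamma,A)\to\Elem(\Gamma,A)$, from expressions to expressions modulo conversion, has a section which selects normal forms. He deduced that conversion is decidable and that $\Pi$ is injective. We obtain the same result (Theorem~\ref{main}), for the same system and the same normal forms, by a simpler argument.

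The proof in \cite{Coq23}, following \cite{Coq19}, computes a normal form and certifies it in a single construction. For this it needs a category of telescopes, a presheaf topos with its universes and its internal language, and a proof-relevant reducibility predicate glued over the term model. The refinements of this method \cite{Ste21,BKS23,SS26} also work in presheaves. The other established route, taken for a related system in \cite{PT23}, combines a reduction relation with a Kripke logical relation. Three observations let us do without all of this.
\begin{enumerate}
\item \emph{Uniqueness} of normal forms only needs a model in ordinary sets. This model does not mention the term model, and carries no invariant and no naturality condition.
\item The same model gives each type an ordinal \emph{rank}, which decreases from a product to its domain and to every instance of its codomain. Propositions are an exception, but a harmless one, since a proof never has to be computed.
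\item \emph{Existence} of normal forms is then a direct induction on ranks (Lemma~\ref{subst}). It takes place inside the term model, where all the equations already hold. So substitution on normal forms never has to be defined as an operation, and none of its laws has to be proved.
\end{enumerate}

The ingredients have a long history. Our model uses the term families of Berger and Schwichtenberg \cite{BS91}. Its types are the tuples of \cite{AHS,Coq19,Coq23}, with their dependence on the term model removed and with a rank added. The constant $0$ for proofs comes from \cite{ACP09,Coq23}, and the coding of functions from \cite{Acz99}. Induction on the semantic value of a type is used in \cite{ACD07}, where it serves to define a logical relation. Lemma~\ref{subst} is a form of hereditary substitution \cite{WCPW02}, in the style of \cite{JM03}. This technique has been applied to stratified polymorphism \cite{ES10,MS15} and to a hierarchy of universes \cite{ETG19}, with syntactic measures built from universe levels. Earlier, Luo \cite{Luo90} used such a measure to remove all redexes except those of proofs in the Extended Calculus of Constructions. With typed conversion, $\eta$ and proof irrelevance, syntactic arguments of this kind meet an obstacle: they need injectivity of $\Pi$, which confluence no longer provides (see \cite{CCF26}, where it is obtained from a domain model and a logical relation). What is new here is that one small model supplies both the measure and as much injectivity as the induction needs.

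We reason in the set theory used in \cite{Coq23}, Aczel's IZFu$_\omega$ \cite{Acz99}, and so without excluded middle or choice.

\section{Models and expressions}

\subsection{Models}

We recall the notion of model of \cite{Coq23}. There is a category of contexts and substitutions, with a terminal context $1$. There are sets $\Type(\Gamma)$ and $\Elem(\Gamma,A)$, on which a substitution $\sigma:\Delta\to\Gamma$ acts functorially by $A\mapsto A\sigma$ and $a\mapsto a\sigma$. We write $a:A$ for $a\in\Elem(\Gamma,A)$. A type $A$ over $\Gamma$ determines a context $\Gamma.A$, with $\pp:\Gamma.A\to\Gamma$ and $\qq:A\pp$, and we can form $(\sigma,a):\Delta\to\Gamma.A$ when $a:A\sigma$. These satisfy
$$\pp(\sigma,a)=\sigma\qquad \qq(\sigma,a)=a\qquad(\sigma,a)\delta=(\sigma\delta,a\delta)\qquad(\pp,\qq)=\id$$
We put $[a]=(\id,a)$ and $\sigma^+=(\sigma\pp,\qq)$.

For $B$ in $\Type(\Gamma.A)$ there is a type $\Pi\,A\,B$. We have $\lambda b:\Pi\,A\,B$ for $b:B$, and $c\,a:B[a]$ for $c:\Pi\,A\,B$ and $a:A$. The equations are
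\begin{gather*}
(\lambda b)\,a=b[a]\qquad c=\lambda(c\pp\;\qq)\\
(\Pi\,A\,B)\sigma=\Pi\,(A\sigma)\,(B\sigma^+)\qquad(\lambda b)\sigma=\lambda(b\sigma^+)\qquad(c\,a)\sigma=c\sigma\,(a\sigma)
\end{gather*}

The set $\Type(\Gamma)$ is the union of subsets $\Type_0(\Gamma)\subseteq\Type_1(\Gamma)\subseteq\cdots$, each closed under substitution and under $\Pi$. There are types $\UU_n$ in $\Type_{n+1}(\Gamma)$ with $\UU_n\sigma=\UU_n$ and $\Elem(\Gamma,\UU_n)=\Type_n(\Gamma)$. The members of $\Type_0(\Gamma)$ are called \emph{propositions}. Any two elements of a proposition are equal, and $\Pi\,A\,B$ is a proposition whenever $B$ is one.

\medskip

The \emph{term model} $M_0$ is the initial model. Unless we say otherwise, contexts, types and elements are those of $M_0$, so that equality means conversion. Each context is uniquely of the form $\Gamma=1.A_1.\cdots.A_d$ (see Appendix), and we put $|\Gamma|=d$. Its \emph{variables} are the $x_i:X_i$ for $i<d$, where $x_i=\qq\pp^i$ and $X_i=A_{d-i}\pp^{i+1}$. The \emph{components} of $\sigma:\Delta\to\Gamma$ are the $x_i\sigma:X_i\sigma$.

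\subsection{Expressions and normal forms}

\emph{Expressions} are the finite trees
$$K,L,k,t\ ::=\ v_i\mid\UU_n\mid\Pi\,K\,L\mid\lambda\,K\,L\,t\mid\app\,K\,L\,k\,t\mid 0$$
where $v_i$ is a de Bruijn index. We define inductively $\Gamma\vnf t\rhd a:A$, read ``$t$ is a normal form of $a$'', and $\Gamma\vne k\rhd a:A$, read ``$k$ is a neutral form of $a$''. A premise $\Gamma\vnf K\rhd A$ stands for $\Gamma\vnf K\rhd A:\UU_n$ with $n$ arbitrary.
\begin{gather*}
\rn{var}\ \frac{i<|\Gamma|}{\Gamma\vne v_i\rhd x_i:X_i}
\qquad\qquad
\rn{univ}\ \frac{l<n}{\Gamma\vnf\UU_l\rhd\UU_l:\UU_n}
\\[1ex]
\rn{app}\ \frac{\Gamma\vnf K\rhd A\quad\Gamma.A\vnf L\rhd B\quad\Gamma\vne k\rhd c:\Pi\,A\,B\quad\Gamma\vnf t\rhd a:A}{\Gamma\vne\app\,K\,L\,k\,t\rhd c\,a:B[a]}
\\[1ex]
\rn{lam}\ \frac{\Gamma\vnf K\rhd A\quad\Gamma.A\vnf L\rhd B\quad\Gamma.A\vnf t\rhd b:B}{\Gamma\vnf\lambda\,K\,L\,t\rhd\lambda b:\Pi\,A\,B}
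\\[1ex]
\rn{pi}\ \frac{\Gamma\vnf K\rhd A:\UU_l\quad\Gamma.A\vnf L\rhd B:\UU_m\quad m=0\text{ or }l,m\leq n}{\Gamma\vnf\Pi\,K\,L\rhd\Pi\,A\,B:\UU_n}
\\[1ex]
\rn{type}\ \frac{\Gamma\vne K\rhd A:\UU_l\quad l\leq n}{\Gamma\vnf K\rhd A:\UU_n}
\qquad
\rn{proof}\ \frac{\Gamma\vne K\rhd A:\UU_0\quad a:A}{\Gamma\vnf 0\rhd a:A}
\\[1ex]
\rn{neut}\ \frac{\Gamma\vne K\rhd A:\UU_l\quad l>0\quad\Gamma\vne k\rhd a:A}{\Gamma\vnf k\rhd a:A}
\end{gather*}
Let $\Norm(\Gamma,A)$ be the set of normal forms of elements of $A$. We say that $a:A$ is \emph{normalizable} if it has a normal form, and \emph{neutral} if it has a neutral form. A type is normalizable if it is so as an element of some universe.

If we merge $\vnf$ and $\vne$ into one relation $\vdash$, drop \rn{neut}, and allow \rn{proof} for every proposition $A$, we get the rules for arbitrary well-typed expressions. The set $\Term(\Gamma,A)\supseteq\Norm(\Gamma,A)$ consists of the $t$ such that $\Gamma\vdash t\rhd a:A$ for some $a$. Thanks to the annotations $K$ and $L$, this $a$ is unique, and for a type it does not depend on the universe (see Appendix). It is written $\ev{t}$, and $t\mapsto\ev{t}$ is the \emph{quotient map}\footnote{These are the definitions of \cite{Coq23}, with two evident adjustments. We display the impredicative case $m=0$ of \rn{pi}, without which $\Pi\,\UU_0\,v_0$ would not be an expression of type $\UU_0$, and we correct a misprint in the clause for normal abstractions.}.

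\section{A model in sets}

\subsection{Semantic types}

Let $\VV_1\in\VV_2\in\cdots$ be the universes of the metatheory. Each is transitive, contains $\mathbb{N}$, and is closed under pairs, function sets, bounded separation, and unions of families indexed by one of its members. An \emph{ordinal} is a transitive set of transitive sets, and $\suc\,\alpha=\alpha\cup\{\alpha\}$. We only need that ordinals are closed under members, unions and $\suc$, and that we can reason by $\in$-induction.

A \emph{family} is a function from $\mathbb{N}$ to expressions. Its argument should be thought of as the length of the context. Families form a set $\FF$, on which the constructors of expressions act pointwise. For $j$ in $\mathbb{N}$ and $g:\FF\to\FF$ we define the families
$$\var_j(d)=v_{d-j-1}\qquad\qquad\abs(g)(d)=g(\var_d)(d+1)$$
where subtraction is truncated at zero.

A \emph{semantic type} is a tuple $T=(D_T,\rk\,T,\kappa_T,\dn_T,\up_T)$, made of a set $D_T$, an ordinal $\rk\,T$, a family $\kappa_T$, and two functions
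$$\dn_T:D_T\to\FF\qquad\qquad\up_T:\FF\to D_T$$
No condition is imposed on these data. Let $\TT_0$ be the set of semantic types with $D_T=\{\emptyset\}$ and $\rk\,T=\emptyset$. For $n>0$, let $\TT_n$ be the set of those with $D_T$ and $\rk\,T$ in $\VV_n$. Then $\TT_n\subseteq\TT_{n+1}$ and $\TT_n\in\VV_{n+1}$.

\medskip

We define $\NN_n:\FF\to\TT_n$ and $\mathbf{U}_n\in\TT_{n+1}$ by
\begin{align*}
\NN_0(\varphi)&=(\{\emptyset\},\ \emptyset,\ \varphi,\ u\mapsto 0,\ \psi\mapsto\emptyset)\\
\NN_n(\varphi)&=(\FF,\ \{\emptyset\},\ \varphi,\ \id,\ \id)\qquad\text{if }n>0\\
\mathbf{U}_n&=(\TT_n,\ \{\emptyset\},\ \UU_n,\ T\mapsto\kappa_T,\ \NN_n)
\end{align*}

A function $f$ is coded by its trace $\tr\,f=\{(u,y)\mid y\in f(u)\}$. If we put $w\cdot u=\{y\mid(u,y)\in w\}$, then $(\tr\,f)\cdot u=f(u)$ for $u$ in the domain of $f$. Let $T$ be a semantic type, and let $S(u)$ be a semantic type for each $u$ in $D_T$. Put $\theta=\abs(\varphi\mapsto\kappa_{S(\up_T\varphi)})$. The product $P=\pi(T,S)$ is given by
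\begin{align*}
D_P&=\textstyle\{\tr\,f\mid f\in\prod_{u\in D_T}D_{S(u)}\}\\
\rk\,P&=\textstyle\bigcup\,\{\suc(\rk\,T)\cup\suc(\rk\,S(u))\mid u\in D_T,\ \rk\,S(u)\text{ inhabited}\}\\
\kappa_P&=\Pi\ \kappa_T\ \theta\\
\dn_P\,w&=\lambda\ \kappa_T\ \theta\ \abs\bigl(\varphi\mapsto\dn_{S(\up_T\varphi)}(w\cdot\up_T\varphi)\bigr)\\
\up_P\,\varphi&=\tr\bigl(u\mapsto\up_{S(u)}(\app\ \kappa_T\ \theta\ \varphi\ (\dn_Tu))\bigr)
\end{align*}
If $n>0$ and $T$ and all $S(u)$ are in $\TT_n$, then so is $P$. If all $S(u)$ are in $\TT_0$, then the only $f$ has empty trace and the union defining $\rk\,P$ is empty. So $P$ is in $\TT_0$, however large $T$ is.

\subsection{The model}

The model $M_1$ is the usual set model over these types. A context is a set $G$ in some $\VV_n$, a substitution is a function, and substitutions act by composition. We take $\Type_n(G)$ to be the set of functions $G\to\TT_n$, and
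\begin{gather*}
\textstyle\Elem(G,A)=\prod_{\rho\in G}D_{A(\rho)}\qquad 1=\{\emptyset\}\qquad G.A=\sum_{\rho\in G}D_{A(\rho)}\\
\UU_n(\rho)=\mathbf{U}_n\qquad(\Pi\,A\,B)(\rho)=\pi(A(\rho),\,u\mapsto B(\rho,u))\\
(\lambda b)(\rho)=\tr(u\mapsto b(\rho,u))\qquad(c\,a)(\rho)=c(\rho)\cdot a(\rho)
\end{gather*}
with the projections for $\pp,\qq$ and pairing for $(\sigma,a)$. The substitution laws hold because every operation is defined pointwise in $\rho$. The $\beta$ and $\eta$ laws follow from $(\tr\,f)\cdot u=f(u)$. We have $\Elem(G,\UU_n)=\Type_n(G)$ since $D_{\mathbf{U}_n}=\TT_n$. Proof irrelevance holds since $D_T=\{\emptyset\}$ for $T$ in $\TT_0$, and closure under products, including impredicativity, was checked above. Initiality thus gives a morphism $\sem{-}:M_0\to M_1$.

\medskip

We evaluate each context $\Gamma$ of $M_0$ at one \emph{generic point} $\rho_\Gamma\in\sem{\Gamma}$. Writing $\widehat{A}=\sem{A}(\rho_\Gamma)$ and $\widehat{a}=\sem{a}(\rho_\Gamma)$ for types and elements over $\Gamma$, we define it by
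$$\rho_1=\emptyset\qquad\qquad\rho_{\Gamma.A}=(\rho_\Gamma,\ \up_{\widehat{A}}\,\var_{|\Gamma|})$$
Let $B$ be in $\Type(\Gamma.A)$, and put $S(u)=\sem{B}(\rho_\Gamma,u)$. Since $\sem{-}$ is a morphism, weakening by $\pp$ does not change $\widehat{A}$ or $\widehat{a}$, and we have
\begin{equation}\label{values}
\begin{gathered}
\widehat{\qq}=\up_{\widehat{A}}\,\var_{|\Gamma|}\qquad\widehat{\Pi\,A\,B}=\pi(\widehat{A},S)\qquad\widehat{B}=S(\widehat{\qq})\qquad\widehat{B[a]}=S(\widehat{a})\\
\widehat{c\,a}=\widehat{c}\cdot\widehat{a}\qquad\widehat{\lambda b}\cdot\widehat{\qq}=\widehat{b}
\end{gathered}
\end{equation}
For $a$ in $\Elem(\Gamma,A)$ we now define
$$\rk\,A=\rk\,\widehat{A}\qquad\reify(A)=\kappa_{\widehat{A}}(|\Gamma|)\qquad\reify(a)=(\dn_{\widehat{A}}\,\widehat{a})(|\Gamma|)$$
The two uses of $\reify$ agree when a type is seen as an element of a universe. By \eqref{values}, the family $\theta$ of $\pi(\widehat{A},S)$ satisfies $\theta(|\Gamma|)=\reify(B)$, and
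\begin{equation}\label{reify}
\begin{gathered}
\reify(\UU_n)=\UU_n\qquad\reify(\Pi\,A\,B)=\Pi\ \reify(A)\ \reify(B)\\
\reify(\lambda b)=\lambda\ \reify(A)\ \reify(B)\ \reify(b)
\end{gathered}
\end{equation}

\begin{lem}\label{rank}
Ranks have the following properties.
\begin{enumerate}
\item $\rk(A\pp)=\rk\,A$.
\item The rank of a universe is inhabited, and the rank of a proposition is empty.
\item If $\rk\,B$ is inhabited, then so is $\rk(\Pi\,A\,B)$.
\item If $\rk(B[a])$ is inhabited, then $\rk\,A$ and $\rk(B[a])$ belong to $\rk(\Pi\,A\,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\widehat{A\pp}=\widehat{A}$, and (2) holds by the definitions of $\mathbf{U}_n$ and $\TT_0$. For (3) and (4), take $u=\widehat{\qq}$ and $u=\widehat{a}$ in the definition of $\rk\,\pi(\widehat{A},S)$.
\end{proof}

\subsection{Uniqueness of normal forms}

\begin{lem}\label{unique}
If $\Gamma\vnf t\rhd a:A$, then $\reify(a)=t$. If $\Gamma\vne k\rhd a:A$, then $\widehat{a}=\up_{\widehat{A}}\,\varphi$ for some family $\varphi$ with $\varphi(|\Gamma|)=k$.
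\end{lem}

\begin{proof}
We use induction on derivations. For \rn{var}, take $\varphi=\var_{|\Gamma|-i-1}$. For \rn{app}, let $\varphi$ be the family given for $c$. By \eqref{values} and the definition of $\up_P$, we have $\widehat{c\,a}=\up_{\widehat{B[a]}}\,\psi$ with $\psi=\app\ \kappa_{\widehat{A}}\ \theta\ \varphi\ (\dn_{\widehat{A}}\,\widehat{a})$. Then
$$\psi(|\Gamma|)=\app\ \reify(A)\ \reify(B)\ k\ \reify(a)=\app\,K\,L\,k\,t$$
The cases \rn{univ}, \rn{pi} and \rn{lam} follow from \eqref{reify}.

In the last three rules, the first premise gives $\widehat{A}=\NN_l(\varphi)$ with $\varphi(|\Gamma|)=K$. Hence $\reify(A)=K$, which is the case \rn{type}. If $l=0$, then $\dn_{\widehat{A}}$ is constantly $0$, which gives \rn{proof}. If $l>0$, then $\dn_{\widehat{A}}$ and $\up_{\widehat{A}}$ are the identity, and \rn{neut} follows from the induction hypothesis for $k$.
\end{proof}

This already allows us to invert the rules.

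\begin{lem}\label{invert}
\leavevmode
\begin{enumerate}
\item A derivation of $\Gamma\vnf K\rhd A:\UU_n$ ends with \rn{univ}, \rn{pi} or \rn{type}, for this same $n$. So $A$ is also normalizable in every larger universe.
\item If $A$, $B$ and $c:\Pi\,A\,B$ are normalizable, then $c=\lambda b$ for some normalizable $b:B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the type in the conclusion of a rule for $\vnf$. The expression $\reify(C)$ is $\UU_n$ for \rn{univ}, \rn{pi} and \rn{type}, and starts with $\Pi$ for \rn{lam}. For \rn{proof} and \rn{neut} it is the neutral form $K$, by Lemma~\ref{unique}, and so is an index or starts with $\app$. These three cases exclude each other. This proves (1), since the side conditions remain true when $n$ grows.

In (2), the last rule for $c$ must then be \rn{lam}. So $c=\lambda b$ with $b:B'$ normalizable, where $\Pi\,A'\,B'=\Pi\,A\,B$ and $A',B'$ are normalizable. By \eqref{reify} we have $\reify(A')=\reify(A)$ and $\reify(B')=\reify(B)$. By Lemma~\ref{unique}, any normalizable type $C$ satisfies $\ev{\reify(C)}=C$. Hence $A'=A$, and then $B'=B$.
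\end{proof}

\section{Existence of normal forms}

\subsection{Renaming and $\eta$-expansion}

A \emph{renaming} is a substitution $\sigma:\Delta\to\Gamma$ together with a map $s$ on indices, such that the $i$th component of $\sigma$ is the variable $x_{s(i)}:X_{s(i)}$ of $\Delta$. The map $\pp$ is a renaming, and $\sigma^+$ is one whenever $\sigma$ is. We write $ts$ for the result of renaming the free indices of $t$. It has the same size as $t$.

\begin{lem}\label{rename}
For a renaming, $\Gamma\vnf t\rhd a:A$ implies $\Delta\vnf ts\rhd a\sigma:A\sigma$, and likewise for $\vne$.
\end{lem}

\begin{proof}
We use induction on derivations. The case \rn{var} is the definition of a renaming. In every other case we apply the same rule again, using $\sigma^+$ for the premises over $\Gamma.A$, and the equation $B[a]\sigma=B\sigma^+[a\sigma]$ for \rn{app}.
\end{proof}

\begin{lem}\label{eta}
Let $A$ be a normalizable type.
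\begin{enumerate}
\item Either $\rk\,A$ is inhabited, or every element of $A$ is normalizable.
\item Every neutral element of $A$ is normalizable.
\end{enumerate}
\end{lem}

\begin{proof}
We argue, for all contexts at once, by induction on the size of the normal form of $A$. Lemma~\ref{invert}(1) leaves three cases.

If $A$ is a universe, then its rank is inhabited and (2) is \rn{type}.

Suppose that $A$ is a neutral element of $\UU_l$. If $l=0$, then every element of $A$ is normalizable by \rn{proof}. If $l>0$, then $\widehat{A}$ is of the form $\NN_l(\varphi)$ by Lemma~\ref{unique}, so its rank is inhabited, and (2) is \rn{neut}.

Suppose that $A=\Pi\,B\,C$, where $B$ and $C$ have smaller normal forms. By $\eta$ and \rn{lam}, an element $c:A$ is normalizable as soon as $c\pp\;\qq:C$ is. So (1) follows from (1) for $C$ and Lemma~\ref{rank}(3). For (2), let $c$ be neutral. By Lemma~\ref{rename}, $c\pp$ is neutral, and $B\pp$ and $C\pp^+$ have normal forms of the same sizes as those of $B$ and $C$. By (2) for $B\pp$, the variable $\qq$ is normalizable. Then $c\pp\;\qq$ is a neutral element of $C\pp^+[\qq]=C$ by \rn{app}, and it is normalizable by (2) for $C$.
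\end{proof}

\subsection{Substitution}

Let $\alpha$ be an ordinal. A substitution is \emph{$\alpha$-bounded} if each of its components either is a variable, or is a normalizable element of a type whose rank belongs to $\alpha$. If $\sigma$ is $\alpha$-bounded then so is $\sigma^+$, by Lemmas~\ref{rename} and~\ref{rank}(1).

\begin{lem}\label{subst}
Let $\sigma:\Delta\to\Gamma$ be $\alpha$-bounded, and let $a$ be in $\Elem(\Gamma,A)$.
\begin{enumerate}
\item If $a:A$ is normalizable, then so is $a\sigma:A\sigma$.
\item If $a:A$ is neutral and $\rk(A\sigma)$ is inhabited, then either $a\sigma:A\sigma$ is neutral, or it is normalizable and $\rk(A\sigma)\in\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The main induction is on $\alpha$. For a fixed $\alpha$ we use induction on the derivation, for all $\sigma$ at once.

The case \rn{var} is the definition of $\alpha$-bounded. For \rn{univ}, \rn{pi} and \rn{lam}, we use (1) for the premises, with $\sigma$ or $\sigma^+$, and apply the same rule.

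In \rn{type}, \rn{proof} and \rn{neut}, the first premise says that $A:\UU_l$ is neutral. As $\rk\,\UU_l$ is inhabited, (2) shows that $A\sigma:\UU_l$ is neutral or normalizable. By \rn{type} or by Lemma~\ref{invert}(1), $A\sigma:\UU_n$ is then normalizable for all $n\geq l$. This settles \rn{type}. For the other two rules, Lemma~\ref{eta}(1) allows us to assume that $\rk(A\sigma)$ is inhabited. Then $A\sigma$ is not a proposition, so the rule is \rn{neut}. By (2) for its last premise, $a\sigma$ is neutral or normalizable, and we conclude by Lemma~\ref{eta}(2).

There remains \rn{app}, with conclusion $c\,a:B[a]$. Write
$$A'=A\sigma\qquad B'=B\sigma^+\qquad a'=a\sigma\qquad c'=c\sigma\qquad\beta=\rk(\Pi\,A'\,B')$$
By (1), $A'$, $B'$ and $a'$ are normalizable. We have to consider $c'\,a':B'[a']$, assuming that $\rk(B'[a'])$ is inhabited. By Lemma~\ref{rank}(4),
$$\rk\,A'\in\beta\qquad\text{and}\qquad\rk(B'[a'])\in\beta$$
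In particular $\beta$ is inhabited, so (2) applies to $c$. If $c'$ is neutral, then so is $c'\,a'$. Otherwise $c'$ is normalizable and $\beta\in\alpha$. By Lemma~\ref{invert}(2), $c'=\lambda b$ with $b:B'$ normalizable. The substitution $[a']$ is $\beta$-bounded, since its components are $a':A'$ and variables. The main induction hypothesis, for $\beta$, now shows that $c'\,a'=b[a']$ is normalizable. Finally $\rk(B'[a'])\in\alpha$, because $\alpha$ is transitive.
\end{proof}

\section{Normalization and its consequences}

We consider the following part $\Mnf$ of $M_0$. It has all the contexts. Its substitutions are those whose components are variables or normalizable. Its types of level $n$ are the normalizable elements of $\UU_n$, and the elements of such a type are the normalizable ones.

\begin{lem}\label{submodel}
$\Mnf$ is a submodel of $M_0$.
\end{lem}

\begin{proof}
A substitution $\sigma$ of $\Mnf$ is $\alpha$-bounded for $\alpha=\bigcup_i\suc(\rk(X_i\sigma))$. By Lemma~\ref{subst}(1), it preserves the types and the elements of $\Mnf$. It follows that the substitutions of $\Mnf$ are closed under composition. They clearly include $\id$, $\pp$ and the maps to $1$, and are closed under forming $(\sigma,a)$.

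If $A$ is normalizable, then so is $\qq:A\pp$, by Lemmas~\ref{rename} and~\ref{eta}(2). The levels are cumulative by Lemma~\ref{invert}(1). The rules \rn{univ}, \rn{pi} and \rn{lam} give closure under universes, both kinds of product, and abstraction. For an application $c\,a$, Lemma~\ref{invert}(2) gives $c=\lambda b$ with $b$ in $\Mnf$, and $c\,a=b[a]$ is in $\Mnf$ because $[a]$ is. All equations, including proof irrelevance, are inherited from $M_0$.
\end{proof}

\begin{thm}\label{main}
For every $\Gamma$ and $A$, the function $\reify$ is a section of the quotient map $\Term(\Gamma,A)\to\Elem(\Gamma,A)$. It is a bijection from $\Elem(\Gamma,A)$ to $\Norm(\Gamma,A)$.
\end{thm}

\begin{proof}
By initiality there is a morphism $M_0\to\Mnf$, and its composite with the inclusion is the identity of $M_0$. So every $a:A$ has a normal form $t$. By Lemma~\ref{unique} we have $t=\reify(a)$, and hence $\reify(a)\in\Norm(\Gamma,A)$ and $\ev{\reify(a)}=a$. The same lemma gives $\reify(\ev{t})=t$ for all $t$ in $\Norm(\Gamma,A)$.
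\end{proof}

In particular, the function $t\mapsto\reify(\ev{t})$ on $\Term(\Gamma,A)$ is idempotent.

\begin{cor}
The sets $\Type(\Gamma)$ and $\Elem(\Gamma,A)$ have decidable equality.
\end{cor}

\begin{proof}
On each of them, $\reify$ is an injection into a set of finite trees.
\end{proof}

\begin{cor}
A product is never equal to a universe. If $\Pi\,A\,B=\Pi\,A'\,B'$, then $A=A'$ and $B=B'$.
\end{cor}

\begin{proof}
This follows from \eqref{reify} and the injectivity of $\reify$.
\end{proof}

Subject reduction follows: if $\lambda b$ is formed at $\Pi\,A\,B$ and applied to $a$ at an equal type $\Pi\,A'\,B'$, then $b[a]$ is an element of $B[a]=B'[a]$.

\begin{cor}
For any renaming $(\sigma,s)$ we have $\reify(a\sigma)=\reify(a)s$. In particular $\reify$ is natural for the maps of telescopes of \cite{Coq23}.
\end{cor}

\begin{proof}
By Lemma~\ref{rename}, $\reify(a)s$ is a normal form of $a\sigma$, so Lemma~\ref{unique} applies. Maps of telescopes are generated from the map to $1$ by $\sigma\mapsto\sigma\pp$ and $\sigma\mapsto\sigma^+$, and so are renamings.
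\end{proof}

\section{Conclusion}

The proof rests on the fact that, outside the propositions, instantiating a product lowers its rank. This cannot hold for propositions, since $\Pi_{X:\UU_0}X$ is one of its own instances, and Lemma~\ref{eta}(1) is what makes this exception harmless. Note also that a proposition is interpreted by $\{\emptyset\}$ rather than by a truth value, so that no power set is needed. That impredicative proof-irrelevant propositions can be normalized by predicative means was first shown, for another system, by Pujet and Tabareau \cite{PT23}.

The argument is tailored to the system of Theorem~\ref{main}, whose only eliminator is application. We do not claim that Lemma~\ref{subst} extends to inductive types with recursion. For these, and for building a normalization model over an arbitrary model, glueing remains the more general tool.

\appendix

\section{Two points about the syntax}

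The two facts below are part of the setting of \cite{Coq23}, as is the existence of $M_0$. We check them for completeness.

\medskip

\emph{Contexts are telescopes.} Define a model $M'$ whose contexts are the lists $(A_1,\dots,A_d)$ with $A_{j+1}$ in $\Type(1.A_1.\cdots.A_j)$. Its substitutions, types and elements are those of the contexts $1.A_1.\cdots.A_d$ of $M_0$, and context extension appends a type to the list. There is an evident morphism $e:M'\to M_0$, and the initial morphism $h:M_0\to M'$ satisfies $eh=\id$. So $h$ is the identity on types. As it preserves $1$ and context extension, $he$ is the identity on lists.

\medskip

\emph{The quotient map is well defined.} This is the usual argument for annotated syntax \cite{Str91}. By Lemma~\ref{rank}(2), which does not depend on the present point, no universe is a proposition. So $\Gamma\vdash 0\rhd a:A$ can only come directly from \rn{proof}, in which case $a$ is determined by $A$. In particular, $0$ never denotes a type. For $t\neq 0$, we show by induction on $t$ that $a$ is determined by $\Gamma$ and $t$ alone. Final uses of \rn{type} do not change $a$, and the rule before them is fixed by the head of $t$. The cases of $v_i$ and $\UU_l$ are immediate. In the other cases $K$ determines $A$, and then $L$ determines $B$. The types of the remaining subexpressions are now fixed, hence so are the elements they denote, and hence so is $a$.

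\end{document}
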